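\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ap}{\alpha}
\newcommand{\hot}{\mathsf{ht}}
\newcommand{\eus}{\EuScript}
\newcommand{\mdt}{\eus M_{\Delta(1)}(t)}
\newcommand{\curle}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Counting upper ideals by cancellation]
{Counting upper ideals in abelian and extra-special weight posets by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $\BZ$-graded simple Lie algebra, the roots of degree one form a poset $\Delta(1)$. Panyushev proved that, if the grading is abelian or extra-special, then the generating function of the upper ideals of $\Delta(1)$ is a product over the heights of its elements. We give a short proof that uses only textbook properties of root systems. One sum over the Weyl group is evaluated in two ways. The first evaluation contains the product, the second contains the generating function, and the remaining terms cancel one by one.
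\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
A subset $I$ of a finite poset $(\eus P,\curle)$ is an {\it upper ideal\/} if $\gamma\in I$ and $\gamma\curle\nu$ imply $\nu\in I$. The {\it $\eus M$-polynomial\/} of $\eus P$ is $\eus M_{\eus P}(t)=\sum_I t^{\#I}$, the sum being over all upper ideals. Passing to minimal elements, one sees that $\eus M_{\eus P}(1)$ also counts the antichains of $\eus P$.

Let $\g=\bigoplus_{i\in\BZ}\g(i)$ be a graded complex simple Lie algebra and $\Delta(1)$ the poset of roots of $\g(1)$. The grading is called

\textbullet\ \ {\it abelian}, if $\g(i)=0$ for $i\ge 2$;

\textbullet\ \ {\it extra-special}, if $\dim\g(2)=1$ and $\g(i)=0$ for $i\ge 3$.

\noindent
For both classes, Panyushev \cite[Theorems 3.3 and 4.4]{P1} proved that
\begin{equation}\label{eq:main}
  \mdt=\prod_{\gamma\in\Delta(1)}\frac{1-t^{\hot(\gamma)+1}}{1-t^{\hot(\gamma)}},
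\end{equation}
where $\hot$ is the height. The purpose of this note is to give a simpler proof of this theorem.

The abelian posets are the minuscule ones, and for them \eqref{eq:main} goes back to Proctor \cite{Pr}. The harder case is the extra-special one. There the proof in \cite{P1} starts from the Kostant--Macdonald identity, which gives the product in \eqref{eq:main} multiplied by an unwanted factor for the highest root $\theta$. To remove this factor, the product is first shown to be a polynomial, by means of a formula from \cite{P3} for Lusztig's $t$-analogue of a zero weight multiplicity for the dual Lie algebra. The lower halves of the two sides are then compared, using the Coxeter and dual Coxeter numbers, and palindromicity supplies the upper halves.

Formula \eqref{eq:main} is now known for every $\BZ$-grading, as conjectured in \cite{P1}. The proof of Dong and Weng \cite{DW} goes case by case, uses a computer, and relies on \cite{P1} for extra-special gradings. There is also a case-free route through the conjecture of Sommers and Tymoczko \cite{ST}, which was proved in \cite{AHMMS} with the help of free arrangements and the cohomology of Hessenberg varieties; see \cite{Ho} for the parabolic form.

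Our proof leaves out the factor for $\theta$ from the start. We apply Macdonald's symmetrisation argument \cite{M} to a product over $\Delta(1)$ alone, and obtain an identity
\[
   \sum_{w\in W^0}P_w=\sum_{w\in W^0}t^{\#I_w}.
\]
Here $W^0$ is a set of coset representatives in the Weyl group, $P_1$ is the product in \eqref{eq:main}, and the $I_w$ are the upper ideals, possibly with repetitions (Section~\ref{sect:general}). In the abelian case, this identity is already \eqref{eq:main} (Section~\ref{sect:ab}). In the extra-special case, there are superfluous terms on both sides. The new observation is that they have the same indices $w$ and are equal term by term (Section~\ref{sect:extra}). Thus we need no weight multiplicities, Coxeter numbers or palindromicity, and no separate proof of polynomiality. The Kostant--Macdonald identity is not assumed either. Section~\ref{sect:ex} displays the cancellation in type $\mathbf G_2$.

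\section{Gradings, upper ideals and a sum over the Weyl group}
\label{sect:general}

\subsection{Graded root systems}
Let $\Delta$ be the root system of $\g$, with Weyl group $W$ and invariant scalar product $(\ ,\ )$. We take the Cartan subalgebra inside $\g(0)$ and write $\Delta(i)$ for the set of roots of $\g(i)$; these roots have {\it degree\/} $i$. The degree extends to a linear function, so the positive roots can be chosen such that
\[
  \Delta^+=\Delta(0)^+\sqcup\Delta(1)\sqcup\Delta(2)\sqcup\cdots .
\]
Let $\Pi$ be the set of simple roots. The height is the linear function equal to $1$ on $\Pi$; in particular, it is negative on negative roots. For $\gamma,\nu\in\Delta(1)$, the relation $\gamma\curle\nu$ means that $\nu-\gamma$ is a (possibly empty) sum of roots from $\Delta(0)^+$. The Weyl group $W(0)$ of $\Delta(0)$ preserves each $\Delta(i)$. Put
\[
  W^0=\{w\in W\mid w(\Delta(0)^+)\subset\Delta^+\},\qquad
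  I_w=\{\gamma\in\Delta(1)\mid w(\gamma)\in\Delta^+\}.
\]
Finally, let $R$ be the group algebra of the weight lattice over $\BZ[t]$, with basis $\{e^\nu\}$. We use the following standard facts, see \cite[Ch.\,VI, \S\,1 and \S\,3.3]{B} and \cite[Ch.\,1]{Hu}.
\begin{itemize}
\item[\sf (a)] If $\beta,\beta'\in\Delta$, $(\beta,\beta')<0$, and $\beta'\ne-\beta$, then $\beta+\beta'\in\Delta$.
\item[\sf (b)] Every $w\ne1$ makes some simple root negative. An element of $W$ makes exactly one positive root $\ap$ negative if and only if $\ap\in\Pi$ and this element is the reflection $s_\ap$.
\item[\sf (c)] $W^0$ is a set of representatives for $W/W(0)$.
\item[\sf (d)] The element $\delta=\prod_{\beta\in\Delta^+}(e^{\beta/2}-e^{-\beta/2})$ of $R$ is $W$-anti-invariant, and it divides every anti-invariant element of $R$.
\end{itemize}
Throughout this section, the grading is arbitrary.

\subsection{Upper ideals}
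The next statement is proved in \cite[Section 3]{P2} by constructing inversion sets. We argue by convexity instead. The use of a shortest vanishing sum of roots is a classical device, cf.\ \cite[Ch.\,VI, \S\,1.7]{B}.

\begin{lm}\label{lm:ideals}
The upper ideals of $\Delta(1)$ are precisely the sets $I_w$ with $w\in W^0$.
\end{lm}
\begin{proof}
If $w\in W^0$ and $\gamma\curle\nu$, then $\hot(w(\gamma))\le\hot(w(\nu))$. Hence $I_w$ is an upper ideal.

Conversely, given an upper ideal $I$, set $S=\Delta(0)^+\cup I\cup-(\Delta(1)\setminus I)$. We need $w\in W$ with $w(S)\subset\Delta^+$. If $\beta,\beta'\in S$ have different degrees and $(\beta,\beta')<0$, then $\beta+\beta'$ is a root by {\sf (a)}, and it lies in $S$. Indeed, for degrees $0,1$ this holds because $I$ is closed upwards; for degrees $0,-1$, because $\Delta(1)\setminus I$ is closed downwards; and for degrees $1,-1$, because no element of $I$ lies below an element of $\Delta(1)\setminus I$.

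Suppose that some nonempty sum of elements of $S$ vanishes (repetitions are allowed), and take a shortest one. Let $\sigma$ be the sum of those terms that have the same degree as the first term. These roots have a common sign, so $\sigma\ne0$. The other terms add up to $-\sigma$. As $(\sigma,-\sigma)<0$, two terms of different degrees have negative scalar product. Replacing them by their sum gives a shorter vanishing sum, a contradiction.

Since $S$ is a finite subset of a lattice, it follows that $0$ is outside its convex hull. Hence there is a vector $v$, which we may take regular, with $(v,\beta)>0$ for all $\beta\in S$. The element $w$ that makes $v$ dominant is as required.
\end{proof}

\subsection{A sum over $W^0$}
For $w\in W^0$, define
\[
   P_w=\prod_{\gamma\in\Delta(1)}c\bigl(t^{\hot(w(\gamma))}\bigr),
   \qquad\text{where}\quad c(x)=\frac{1-tx}{1-x}.
\]
Then $P_1$ is the right-hand side of \eqref{eq:main}. Both ideas in the following lemma are Macdonald's: part (i) is a specialisation of his identity with one parameter for each positive root, and part (ii) is the vanishing behind the Kostant--Macdonald identity; see \cite[\S\,2]{M} and also \cite{St}. We give a complete proof.

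\begin{lm}\label{lm:sum}
{\sf (i)} \ $\sum_{w\in W^0}P_w=\sum_{w\in W^0}t^{\#I_w}$.

{\sf (ii)} \ If $w\in W^0\setminus\{1\}$ and $P_w\ne0$, then $w(\beta)\in-\Pi$ for some root $\beta$ of degree at least $2$.
\end{lm}
\begin{proof}
(i) In the fraction field of $R$, consider
\[
   F=\sum_{w\in W^0}\ \prod_{\gamma\in\Delta(1)}c\bigl(e^{w(\gamma)}\bigr).
\]
Since $W(0)$ preserves $\Delta(1)$, this element is $W$-invariant by {\sf (c)}. No set $w(\Delta(1))$ contains two opposite roots, so $\delta F\in R$. As $\delta F$ is anti-invariant, {\sf (d)} gives $F\in R$.

On the other hand, for $\beta\in\Delta^+$, the fractions
\[
   c(e^{\beta})=\frac{t-e^{-\beta}}{1-e^{-\beta}}
   \quad\text{and}\quad
   c(e^{-\beta})=\frac{1-te^{-\beta}}{1-e^{-\beta}}
\]
are power series in the variables $e^{-\ap}$ ($\ap\in\Pi$), with constant terms $t$ and $1$, respectively. Hence $F$ is a polynomial in these variables, with constant term $\sum_{w\in W^0}t^{\#I_w}$. Applying the longest element of $W$, we see that $F$ is also a polynomial in the $e^{\ap}$ ($\ap\in\Pi$). Therefore $F$ equals its constant term. Now substitute $e^\ap=t$ for all $\ap\in\Pi$. No denominator vanishes, since no root has height $0$.

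(ii) By {\sf (b)} applied to $w^{-1}$, there is $\beta\in\Delta^+$ with $w(\beta)\in-\Pi$. We have $\beta\notin\Delta(0)^+$, since $w\in W^0$. Also $\beta\notin\Delta(1)$, for otherwise $P_w$ would contain the factor $c(t^{-1})=0$.
\end{proof}

\section{The product formula in the abelian case}
\label{sect:ab}

\noindent
Here $\Delta^+=\Delta(0)^+\sqcup\Delta(1)$, and there is nothing to cancel.

\begin{thm}\label{thm:ab}
Formula \eqref{eq:main} holds for every abelian grading.
\end{thm}
\begin{proof}
By Lemma~\ref{lm:sum}(ii), the left-hand side of Lemma~\ref{lm:sum}(i) is $P_1$. For $w\in W^0$, the set $I_w$ determines the sign of $w(\beta)$ for every root $\beta$, and hence determines $w$. So the right-hand side is $\mdt$, by Lemma~\ref{lm:ideals}.
\end{proof}

\section{The product formula in the extra-special case}
\label{sect:extra}

\noindent
Here $\Delta^+=\Delta(0)^+\sqcup\Delta(1)\sqcup\{\theta\}$, where $\theta$ is the highest root, and the degree of a root $\gamma$ is $(\gamma,\theta^\vee)$. If $\gamma\in\Delta(1)$, then $\theta-\gamma=-s_\theta(\gamma)$ is another root in $\Delta(1)$. Thus $\Delta(1)$ is partitioned into pairs $\{\gamma,\theta-\gamma\}$.

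\begin{df}
An element $w\in W^0$ is {\it redundant\/} if $w(\theta)\in-\Pi$.
\end{df}

The name is explained by the following lemma, cf.\ \cite[Theorem 4.2]{P1}.

\begin{lm}\label{lm:unique}
Each upper ideal of $\Delta(1)$ equals $I_w$ for exactly one non-redundant $w\in W^0$.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:ideals}, the ideal is $I_w$ for some $w\in W^0$. If $w(\theta)=-\ap$ with $\ap\in\Pi$, then, by {\sf (b)}, the signs of $s_\ap w(\beta)$ and $w(\beta)$ differ only for $\beta=\pm\theta$. Hence $s_\ap w$ is a non-redundant element of $W^0$ with the same ideal.

If $w\ne w'$ in $W^0$ and $I_w=I_{w'}$, then the signs of $w(\beta)$ and $w'(\beta)$ differ exactly for $\beta=\pm\theta$. Say $w(\theta)$ is negative. Then $-w(\theta)$ is the only positive root that $w'w^{-1}$ makes negative. By {\sf (b)}, this root is simple, i.e., $w$ is redundant.
\end{proof}

\begin{thm}\label{thm:extra}
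Formula \eqref{eq:main} holds for every extra-special grading.
\end{thm}
\begin{proof}
Let $w$ be redundant. For each pair $\{\gamma,\theta-\gamma\}$, the heights of $w(\gamma)$ and $w(\theta-\gamma)$ are nonzero integers with sum $\hot(w(\theta))=-1$. So they are $k$ and $-k-1$, in some order, with $k\ge1$. Thus the pair contributes exactly one element to $I_w$, and it contributes to $P_w$ the factor
\[
   c(t^k)\,c(t^{-k-1})=\frac{1-t^{k+1}}{1-t^{k}}\cdot\frac{1-t^{-k}}{1-t^{-k-1}}=t .
\]
Therefore $P_w=t^{\#I_w}$, and the redundant terms can be deleted from both sides of Lemma~\ref{lm:sum}(i). What remains on the left is $P_1$, by Lemma~\ref{lm:sum}(ii). What remains on the right is $\mdt$, by Lemma~\ref{lm:unique}.
\end{proof}

The two counts of antichains in \cite[Section 4]{P1} follow at once. Let $h$ be the Coxeter number and $\Pi_l$ the set of long simple roots (with $\Pi_l=\Pi$ in the simply-laced case).

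\begin{cl}
For an extra-special grading, the number of antichains in $\Delta(1)$ is
\[
  \prod_{\gamma\in\Delta(1)}\frac{\hot(\gamma)+1}{\hot(\gamma)}=(h-1)\cdot\#\Pi_l .
\]
\end{cl}
\begin{proof}
For the first expression, let $t\to1$ in \eqref{eq:main}. Next, $W(0)$ is the stabiliser of $\theta$, so $w\mapsto w(\theta)$ is a bijection from $W^0$ to the set of long roots. There are $h\cdot\#\Pi_l$ long roots \cite[Ch.\,VI, \S\,1.11, Prop.\,33]{B}, and $\#\Pi_l$ of them correspond to redundant elements. Now apply Lemma~\ref{lm:unique}.
\end{proof}

\section{An example and remarks}
\label{sect:ex}

\begin{ex}
Let $\g$ be of type $\mathbf G_2$, with simple roots $\ap$ (long) and $\beta$ (short). For the extra-special grading, $\theta=2\ap+3\beta$ and $\Delta(1)$ is the chain $\{\ap+j\beta\mid 0\le j\le3\}$. The six elements of $W^0$ give the following terms.
\[
\begin{array}{c|c|c|c}
 w(\theta) & \text{heights in } w(\Delta(1)),\ \text{in pairs} & P_w & t^{\#I_w}\\ \hline
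 2\ap+3\beta  & (1,4),\ (2,3)     & 1+t+t^2+t^3+t^4 & t^4\\
 \ap+3\beta   & (5,-1),\ (1,3)    & 0   & t^3\\
 \ap          & (5,-4),\ (2,-1)   & 0   & t^2\\
 -\ap         & (4,-5),\ (1,-2)   & t^2 & t^2\\
 -\ap-3\beta  & (1,-5),\ (-1,-3)  & 0   & t\\
 -2\ap-3\beta & (-1,-4),\ (-2,-3) & 0   & 1
\end{array}
\]
The fourth row is the redundant one. After its removal, the last two columns add up to the two sides of \eqref{eq:main}.
\end{ex}

{\it\bfseries Concluding remarks.}
Lemmas~\ref{lm:ideals} and \ref{lm:sum} hold for all gradings, but the term-by-term cancellation does not. For instance, if $\mathbf G_2$ is graded so that $\ap$ has degree $0$ and $\beta$ has degree $1$, then one of the terms $P_w$ is $c(t^3)\,c(t^{-2})=t(1+t^2)/(1+t+t^2)$. So the argument above proves \eqref{eq:main} for exactly the gradings covered by \cite[Theorems 3.3 and 4.4]{P1}. For the other gradings we refer to \cite{DW,AHMMS,Ho}.

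\end{document}
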